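\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Embedding Riemann surfaces with interpolation]
{Embedding Riemann surfaces into $\C^2$ with interpolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact real curve in $\C^2$ which misses a polynomially convex compact set can be separated from it by one component of a polynomial automorphism. This gives a short proof of the theorem of Kutzschebauch, L\o w and Wold on proper embeddings of Riemann surfaces with interpolation, without exposing boundary points.
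\end{abstract}
\maketitle

\section{Introduction}

For $n\ge2$, Stein manifolds of dimension $n$ embed properly into $\C^{[3n/2]+1}$, by work of Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch}. Forstneri\v c, Ivarsson, Kutzschebauch and Prezelj \cite{FIKP} showed that the embedding can be prescribed on a discrete sequence. For $n=1$ the formula predicts the target $\C^2$, and this has been confirmed only for special classes of surfaces.

Throughout, discrete sequences are closed and have no repetitions. An open Riemann surface $X$ \emph{embeds into $\C^2$ with interpolation} if, given discrete sequences $\{a_j\}\subset X$ and $\{b_j\}\subset\C^2$, some proper holomorphic embedding $X\hookrightarrow\C^2$ takes each $a_j$ to $b_j$. We give a new proof of the following theorem of Kutzschebauch, L\o w and Wold \cite{KLW}.

\begin{theorem}\label{main}
The open Riemann surfaces of the following kinds embed into $\C^2$ with interpolation:
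\begin{itemize}
\item[(1)] finitely connected planar domains;
\item[(2)] such domains minus a regularly convergent sequence;
\item[(3)] domains in a torus whose complement has one or two components;
\item[(4)] finitely connected domains in a torus, no complementary component being a point;
\item[(5)] interiors of bordered surfaces with hyperelliptic double;
\item[(6)] smoothly bounded Riemann surfaces in $\C^2$ with connected boundary.
\end{itemize}
\end{theorem}

As in \cite{W1}, a sequence in a domain is \emph{regularly convergent} if it tends to a boundary point (possibly $\infty$) and lies on a path in the domain ending at that point.

The disc is due to Globevnik \cite{Gl}, and the embeddings without interpolation to Globevnik and Stens\o nes \cite{GS}, \v Cerne and Forstneri\v c \cite{CF} and Wold \cite{W1,W2,W3}. The proof in \cite{KLW} follows Wold's method. One finds an exposed point on each boundary curve and sends it to infinity, so that the boundary becomes a union of arcs with a nice projection. These arcs are then moved by the Anders\'en--Lempert theorem, with the help of Stolzenberg's theorem on hulls of curves. Forstneri\v c and Wold \cite{FW} extended the method to all embedded bordered surfaces by creating exposed points through conformal gluing. Alarc\'on and Forstneri\v c \cite{AF} streamlined the induction and supplied details missing from \cite{KLW}, keeping the same ingredients.

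Our proof rests instead on a local-to-global principle. If each point of a real curve can be separated from a compact set by a polynomial coordinate, then so can the whole curve (Lemmas \ref{glue} and \ref{separate}). The curve may contain loops, and so may its projections. Once the boundary is separated, one explicit shear pushes it away together with all but finitely many $a_j$. Exposed points, nice projections, Stolzenberg's theorem and isotopies of arcs are not needed. Of Anders\'en--Lempert theory only the motion of finitely many points remains, and we include its proof.

As far as we know, Lemmas \ref{glue} and \ref{separate} are new. The first shear in Lemma \ref{glue}, which follows paths in the fibres, is the device of Buzzard and Forstneri\v c \cite{BF} and Wold \cite[Lemma 1]{W1}. Shears by high powers appear in \cite{GS}. The scheme of the final induction comes from \cite{F,FIKP,KLW}, and the series used for planar domains comes from \cite{KLW}.

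\section{Proof of Theorem \ref{main}}

We write $(z,w)$ for points of $\C^2$, and $B_r$ for the closed ball of radius $r$ about $0$, which is empty if $r<0$. Polynomially convex sets are compact. Adding finitely many points to such a set keeps it polynomially convex.

\begin{definition}
A \emph{coordinate} is the first component $P$ of a polynomial automorphism $(P,P^*)$ of $\C^2$. It \emph{separates $K$ from $\Gamma$} if $|P|<1$ on $K$ and $|P|>1$ on $\Gamma$. A \emph{cone} is a set $V=\{|w|\le c(1+|z|)\}$. A closed set $\Gamma\subset\C^2$ is \emph{thin} if each of its points, with finitely many exceptions, has a neighbourhood in which $\Gamma$ is contained in an embedded open $\mathcal C^1$ arc.
\end{definition}

The first lemma is known \cite[Proposition 2.1]{F}. The argument is that of Anders\'en \cite{A} and Forstneri\v c and Rosay \cite{FR}.

\begin{lemma}\label{points}
Let $K$ be polynomially convex, and let $(p_1,\dots,p_m)$ and $(q_1,\dots,q_m)$ be tuples of distinct points. Suppose that $p_j,q_j\notin K$ whenever $p_j\ne q_j$. Then there are polynomial automorphisms, arbitrarily close to the identity on $K$, taking each $p_j$ to $q_j$.
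\end{lemma}

\begin{proof}
Write $a\rightsquigarrow b$ if there are polynomial automorphisms $\phi_n$ with $\phi_n\to\id$ uniformly on $K$ and $\phi_n(a)\to b$. This relation is transitive. Each point outside $K$ is the centre of a ball $D$ such that some polynomial maps $K$ and $\overline D$ into disjoint closed discs. By Runge's theorem there are then polynomials $u_n$ tending to $0$ near $K$ and to $1$ near $\overline D$.

Given $a,b\in D$, let $\ell$ be the linear form whose Hamiltonian field $(\ell_w,-\ell_z)$ is $b-a$. The time-one maps of the Hamiltonian fields of $u_n\ell$ tend to the identity on $K$ and to $b$ at $a$. Every polynomial is a linear combination of powers of linear forms, and the Hamiltonian flow of such a power consists of polynomial shears. By the Lie--Trotter product formula, these time-one maps are uniform limits on $K\cup\{a\}$ of polynomial automorphisms. So $a\rightsquigarrow b$. As $\C^2\setminus K$ is connected, this holds for all $a,b\notin K$.

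Now move the points $p_j\ne q_j$ one at a time, first to auxiliary positions and then to $q_j$, each time adding the other points to $K$. This gives $\phi_n\to\id$ on $K$ with $\phi_n(p_j)\to q_j$ for all $j$. In linear coordinates in which $z$ and $w$ are both injective on $\{q_j\}$, two shears by Lagrange polynomials, tending to the identity, remove the errors.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{glue}
Let $\Gamma$ be a thin subset of a cone $V$, and let $K\subset\{|z|<1\}$ be compact. If a coordinate $P$ separates $K$ from $\Gamma\cap\{|z|\le1\}$, then some coordinate separates $K$ from $\Gamma$ and is proper on $V$.
\end{lemma}

\begin{proof}
\emph{General position.} Since $K$ and $\Gamma\cap\{|z|\le2\}$ are compact, the hypotheses persist, with a larger cone, when $z$ is replaced by $z+tw$ for small $t$. For all but finitely many $t$, the monomial $w^{\deg P}$ then occurs in $P$. Hence there is $M>0$ such that
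\begin{equation}\label{big}
|P(z,w)|>1+|z|\qquad\text{whenever }|w|\ge M(1+|z|).
\end{equation}

Cover the nonexceptional points of $\Gamma$ by countably many neighbourhoods as in the definition, each with its arc. Distinct points $(z,w)$, $(z',w')$ are identified by $z+tw$ only if $t=(z'-z)/(w-w')$. On a product of two arcs this quotient is a $\mathcal C^1$ map between real surfaces, so by Sard's theorem almost every value has countably many preimages. We may therefore assume that $z$ identifies only countably many pairs of nonexceptional points.

By Sard's theorem again, there is $\rho\in(0,1)$ with $K\subset\{|z|<\rho\}$ such that the cylinder $|z|=\rho$ is transversal to the arcs and contains no exceptional point and no identified pair. It meets $\Gamma$ in finitely many points $(z_i,w_i)$, $1\le i\le k$, with distinct $z_i$. Fix a small $\delta>0$ with $\rho+3\delta<1$. The part of $\Gamma$ over $\rho\le|z|\le\rho+3\delta$ then lies in $k$ arcs $\gamma_i$ starting at these points, each parametrized by $|z|\in[\rho,\rho+3\delta]$, with disjoint projections $z(\gamma_i)$. By transversality there is $\kappa$ such that
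\begin{equation}\label{slope}
|\log(z/z')|\le\kappa\,\bigl|\log|z/z'|\bigr|\qquad\text{for }z,z'\in z(\gamma_i).
\end{equation}

\emph{First shear.} Fix a large number $\Lambda\ge2M$, depending only on $M$, $\kappa$ and $k$. The set $\{w:|P(z_i,w)|>1\}$ is connected by the maximum principle, so it contains a path $\lambda_i$ from $w_i$ to $\Lambda$. Define a continuous function $H$ on
\[
S=\{|z|\le\rho\}\cup z(\gamma_1)\cup\dots\cup z(\gamma_k)
\]
as follows. On the disc, $H=0$. As $(z,w)$ moves along $\gamma_i$, the value $w+H(z)$ runs through $\lambda_i$ while $|z|$ grows from $\rho$ to $\rho+\tau$, and then stays equal to $\Lambda$. If $\tau\in(0,\delta)$ is small, then $|P(z,w+H(z))|>1$ on every $\gamma_i$. The set $S$ has connected complement and its interior is the open disc. Mergelyan's theorem therefore gives a polynomial $h$ such that
\begin{gather}
P(z,w+h(z))\ \text{ separates $K$ from }\ \Gamma\cap\{|z|\le\rho+\delta\},\label{inner}\\
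|w+h(z)-\Lambda|<1\quad\text{on each }\gamma_i\cap\{|z|\ge\rho+\delta\}.\label{ring}
\end{gather}

\emph{Second shear.} Put $\sigma=\rho+2\delta$ and consider the $k+1$ coordinates
\[
P_\omega(z,w)=P\bigl(z,\,w+h(z)+\omega(z/\sigma)^N\bigr),\qquad\omega^{k+1}=1.
\]
For large $N$ they all retain property \eqref{inner}. Also, for large $N$,
\[
|z/\sigma|^N\ge|w|+|h(z)|+M(1+|z|)\quad\text{on }V\cap\{|z|\ge\rho+3\delta\},
\]
so $|P_\omega|>1+|z|$ on this set, by \eqref{big}. In particular $P_\omega$ is proper on $V$.

Only the arcs remain. Say that $\gamma_i$ \emph{spoils} $\omega$ if $|P_\omega|\le1$ at some point of $\gamma_i$ with $|z|\ge\rho+\delta$. At such a point, \eqref{big} and \eqref{ring} give
\[
|\Lambda+\omega(z/\sigma)^N|<2M+1.
\]
If $\gamma_i$ also spoils $\omega'$, at a point over $z'$, it follows that
\[
(\omega/\omega')(z/z')^N=1+O(1/\Lambda).
\]
Taking moduli gives $N\log|z/z'|=O(1/\Lambda)$. Then $(z/z')^N=1+O(1/\Lambda)$ by \eqref{slope}, and so $\omega/\omega'=1+O(1/\Lambda)$. The constants depend only on $M$ and $\kappa$, so $\omega=\omega'$ if $\Lambda$ was chosen large enough. Thus the $k$ arcs spoil at most $k$ of the $k+1$ roots. For a remaining root, $P_\omega$ is the required coordinate.
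\end{proof}

\begin{lemma}\label{separate}
Let $\Gamma$ be a thin subset of a cone $V$, disjoint from a polynomially convex set $K$. Then some coordinate separates $K$ from $\Gamma$ and is proper on $V$.
\end{lemma}

\begin{proof}
Rescale $z$ so that $|z|<1$ on $K$. By Lemma \ref{glue} it suffices to separate $K$ from every compact set $E\subset\Gamma$.

By Lemma \ref{points}, any point outside $K$ can be moved into $\{|z|>1\}$ while $K$ stays in $\{|z|<1\}$. So $E$ is covered by sets $\{|P_i|>1\}$, $1\le i\le m$, where the $P_i$ are coordinates with $|P_i|<1$ on $K$. We use induction on $m$, the case $E=\emptyset$ being trivial. The compact set $E\cap\{|P_m|\le1\}$ is covered by the first $m-1$ sets, so a coordinate separates $K$ from it. Now apply Lemma \ref{glue} to $E$ in the variables $(P_m,P_m^*)$, in which $E$ is still compact and thin.
\end{proof}

\begin{definition}\label{adm}
A Riemann surface $X\subset\C^2$ with a discrete sequence $A=\{a_j\}\subset X$ is \emph{admissible} if there are a closed complex curve $C\subset\C^2$ and a thin set $\Gamma$ of regular points of $C$ such that:
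\begin{itemize}
\item[(a)] $X\subset C$, and $X$ is a closed submanifold of $\C^2\setminus\Gamma$;
\item[(b)] $\Gamma$ has no bounded component;
\item[(c)] $\Gamma\cup A$ lies in a cone.
\end{itemize}
\end{definition}

If $C$ is algebraic, (c) holds after a linear change of variables, by \eqref{big} applied to its equation. By (a), a compact set disjoint from $\Gamma$ meets $X$ in a compact set, and so contains only finitely many $a_j$. For the next two lemmas we fix admissible data and a discrete sequence $\{b_j\}\subset\C^2$.

We use Rossi's local maximum principle \cite{R} in the following form. Let $Z$ be the polynomial hull of a compact set $Y$, and let $D$ be a closed ball centred at $p\in Z$ and disjoint from $Y$. Then $|f(p)|\le\max_{Z\cap\partial D}|f|$ for all polynomials $f$. By the Oka--Weil theorem the same holds for $f$ holomorphic near $Z\cap D$. The following consequence is a variant of \cite[Proposition 1]{W1}.

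\begin{lemma}\label{hull}
If $K$ is polynomially convex and disjoint from $\Gamma$, and $L\subset X$ is compact, then the polynomial hull $Z$ of $K\cup L$ lies in $(K\cup C)\setminus\Gamma$.
\end{lemma}

\begin{proof}
Let $p\notin K\cup C$. Take an entire function $u$ vanishing on $C$ but not at $p$, and a polynomial $v$ with $v(p)=1$ and $|v|<1$ on $K$. The functions $uv^N$ show that $p\notin Z$.

Next let $p\in Z\cap\Gamma$. Choose a closed ball $D$ centred at $p$, disjoint from $K\cup L$, and so small that a linear function $\zeta$ is injective on $C\cap D$. Suppose that points $q\in C\setminus Z$ tend to $p$. The functions $1/(\zeta-\zeta(q))$ are holomorphic near $Z\cap D\subset C$. They stay bounded on $Z\cap\partial D$ but not at $p$, contrary to Rossi's principle. So $Z$ contains a neighbourhood of $p$ in $C$. The compact set $Z\cap\Gamma$ is thus open in $\Gamma$, and it is empty by (b).
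\end{proof}

Call $(\Phi,r)$ a \emph{stage} if $\Phi$ is an automorphism of $\C^2$ with $\Phi(\Gamma)\cap B_r=\emptyset$, and there is a finite set $J$ such that
\[
\Phi(a_j)=b_j\quad(j\in J),\qquad\Phi(a_j),\,b_j\notin B_r\quad(j\notin J).
\]

\begin{lemma}\label{step}
Given a stage $(\Phi,r)$, a compact set $L\subset X$ and $\epsilon>0$, there is a stage $(\Phi',r')$ with $r'>r+1$, $\Phi'(L)\subset B_{r'-1}$, and $|\Phi'-\Phi|<\epsilon$ on $K=\Phi^{-1}(B_r)$.
\end{lemma}

\begin{proof}
Let $Z$ be the hull of $K\cup L$. By Lemma \ref{hull} the set $J_1=J\cup\{j:a_j\in Z\}$ is finite. Lemma \ref{points}, applied to $B_r$, gives an automorphism $\Phi_1$, as close to $\Phi$ on $K$ as we like, with $\Phi_1(a_j)=b_j$ for $j\in J_1$. We may arrange that
\begin{equation}\label{miss}
b_j\notin\Phi_1(Z)\qquad(j\notin J_1).
\end{equation}
Indeed, $Z\subset K\cup C$, and $\Phi_1(K)$ misses these $b_j$ if the approximation is close. To make $\Phi_1(C)$ miss them, choose linear coordinates in which the $z(b_j)$ are distinct and $\Phi_1(C)$ contains no vertical line. Compose $\Phi_1$ with the shear $\bigl(z,\,w+t\prod_{j\in J_1}(z-z(b_j))\bigr)$ for small $t$. Each $j\notin J_1$ excludes only countably many $t$.

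Choose $r'>r+1$ with $\Phi_1(Z)\subset B_{r'-2}$. By Lemma \ref{separate}, some coordinate $P$, proper on a cone containing $\Gamma\cup A$, separates the polynomially convex set
\[
Z\cup\{a_j:j\in J_1\text{ or }b_j\in B_{r'}\}
\]
from $\Gamma$. The set $J'=\{j:|P(a_j)|\le1\}$ is then finite. By \eqref{miss} and Lemma \ref{points}, there is an automorphism $\Phi_2$, as close to $\Phi_1$ on $Z$ as we like, with $\Phi_2(a_j)=b_j$ for $j\in J'$. Consider the shears
\[
s_N\colon(P,P^*)\longmapsto\Bigl(P,\ P^*+P^N\prod_{j\in J'}\bigl(P-P(a_j)\bigr)\Bigr).
\]
They fix $a_j$ for $j\in J'$ and tend to the identity on $Z$. On the closed set $T=\Gamma\cup\{a_j:j\notin J'\}$ we have $|P|>1$. So for every $R$ they tend to infinity uniformly on the compact set $T\cap\{|P|\le R\}$. As they preserve $P$, the set $s_N(T)$ misses $\Phi_2^{-1}(B_{r'})$ for large $N$. Then $\Phi'=\Phi_2\circ s_N$ has the required properties, with the finite set $J'$.
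\end{proof}

\begin{theorem}\label{general}
If $(X,\{a_j\})$ is admissible and $\{b_j\}\subset\C^2$ is discrete, there is a proper holomorphic embedding $f\colon X\hookrightarrow\C^2$ with $f(a_j)=b_j$ for all $j$.
\end{theorem}

\begin{proof}
Exhaust $X$ by compact sets $L_n$ and put $\epsilon_n=2^{-n-2}$ for $n\ge1$. Starting from the stage $(\id,-1)$, Lemma \ref{step} gives stages $(\Phi_n,r_n)$ with $r_{n+1}>r_n+1$ and $\Phi_n(L_n)\subset B_{r_n-1}$, such that $\theta_n=\Phi_{n+1}\circ\Phi_n^{-1}$ satisfies $|\theta_n-\id|<\epsilon_n$ on $B_{r_n}$.

For $m\ge n$ the set $\Phi_m(L_n)$ stays in $B_{r_n-1/2}$. So $f=\lim\Phi_m$ exists locally uniformly on $X$. On this ball $\|d\theta_m-I\|\le2\epsilon_m$ by Cauchy's estimate. Since $\prod(1-2\epsilon_m)\ge1/2$, we get
\[
|f(x)-f(y)|\ge\tfrac12|\Phi_n(x)-\Phi_n(y)|\qquad(x,y\in L_n).
\]
Thus $f$ is an injective immersion. If $a_j\in L_n$, then $\Phi_n(a_j)\in B_{r_n}$, which forces $\Phi_n(a_j)=b_j$. Hence $f(a_j)=b_j$.

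Finally, $\theta_m(B_\rho)\supset B_{\rho-\epsilon_m}$ for $\rho\le r_m$, by Brouwer's fixed point theorem. As $\theta_m$ is injective, $|\Phi_n(x)|>r_n$ implies $|f(x)|\ge r_n-1/4$. So $f^{-1}(B_{r_n-1})$ lies in the compact set $X\cap\Phi_n^{-1}(B_{r_n})$, and $f$ is proper.
\end{proof}

We obtain at once the following result of Forstneri\v c and Wold \cite[Corollary 1.3]{FW}; see also \cite{AF}.

\begin{theorem}\label{bordered}
Let $M$ be a compact, smoothly bordered Riemann surface with interior $X$. If $M$ has a $\mathcal C^1$ embedding into $\C^2$ that is holomorphic on $X$, then $X$ embeds into $\C^2$ with interpolation.
\end{theorem}

\begin{proof}
Remove a point $o\notin M$ from the double of $M$. This leaves a smooth affine curve $S\subset\C^n$ in which $M$ has connected complement. By Mergelyan's theorem in its $\mathcal C^1$ form \cite[Theorem 16]{FFW} and Runge's theorem, the given embedding is a $\mathcal C^1$ limit of polynomial maps $\iota\colon S\to\C^2$. So we may take such a map $\iota$ that embeds $M$. It is proper, having a pole at $o$.

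Add to $\iota$ a small generic linear map $\C^n\to\C^2$. For $x\in\partial M$ and $y\in S\setminus\{x\}$, the equation $\iota(x)=\iota(y)$ imposes four real conditions on this linear map, while $(x,y)$ has three real parameters. So we may assume that it has no solutions. Then the algebraic curve $C=\iota(S)$ is regular along $\iota(\partial M)$, and $\iota$ is its normalization.

Join each component of $\partial M$ to $o$ by a smooth arc outside $M$. Choose these arcs disjoint in $S$ and avoiding the finitely many points over singularities of $C$. Let $\Gamma$ be the image of $\partial M$ and the arcs. It is thin and has no bounded component, and $\iota(X)=\iota(M)\setminus\Gamma$. After a linear change of variables, $\iota(X)$ is therefore admissible with any discrete sequence, and Theorem \ref{general} applies.
\end{proof}

\smallskip
\noindent{\em Proof of Theorem \ref{main}.}
Let $A\subset X$ be a discrete sequence.

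\emph{Cases (1) and (2).} Apply the Riemann mapping theorem in turn to the complement, in the sphere, of each complementary component that is not a point. The finitely connected domain becomes one bounded by points and analytic Jordan curves. In case (2) the sequence still converges to a boundary point, because a Riemann map onto the disc takes a path ending at a boundary point to a path ending at a point of the circle \cite[Proposition 2.14]{P}. Move this limit, or in case (1) any boundary point, to $\infty$. Then $X=U\setminus\{e_j\}$, where $U\subset\C$ is bounded by finitely many disjoint analytic curves and $\{e_j\}\subset U$ is discrete in $\C$.

Pick a point $q_i$ on each bounded component of $\partial U$. Choose disjoint closed discs $\Delta_j\subset U$, with centres $e_j$ and radii $t_j\le1$, whose boundaries miss $A$. Put
\[
g(\zeta)=\sum_i\frac1{\zeta-q_i}+\sum_j\Bigl(\frac{t_j}{\zeta-e_j}\Bigr)^{N_j}.
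\]
Here $N_j\ge j$ is so large that the $j$th term of the second sum has modulus less than $2^{-j}$ on $(\partial U\cup A)\setminus\Delta_j$ and greater than $2|\zeta|+2$ on $A\cap\Delta_j$. The function $g$ is meromorphic on $\C$, with poles exactly at the $q_i$ and $e_j$. So
\[
\iota(\zeta)=(g(\zeta)-\zeta,\ \zeta)
\]
embeds the complement of the poles as a closed smooth curve $C$. The set $\Gamma=\iota(\partial U\setminus\{q_i\})$ consists of unbounded arcs. For large $\zeta\in\partial U\cup A$, either $|g(\zeta)|\le2$ or $|g(\zeta)|\ge2|\zeta|$, and so $|g(\zeta)-\zeta|\ge|\zeta|-2$. Hence $\Gamma\cup\iota(A)$ lies in a cone, and Theorem \ref{general} applies.

\emph{Cases (3) and (4).} Here $X$ has finite topological type. It is therefore biholomorphic to a compact surface $R$ of the same genus, minus finitely many disjoint points and closed discs with analytic boundaries \cite[Theorem 8.1]{St}. Genus zero is case (1). In genus one, the original complementary components lie in a topological disc and correspond bijectively to the ends of $X$. Only a one-point component can give a puncture, since the inclusion of $X$ into the original torus extends across punctures.

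In case (4), remove from $R$ an interior point of one of the discs. What remains is a smooth affine cubic containing $\overline X$, and Theorem \ref{bordered} applies.

In case (3), choose one point on each component of $\partial X\subset R$, punctures included. The complement of these one or two points in $R$ is a smooth affine curve $C=\{y^2=q(x)\}$, where $x$ is an elliptic function of degree two with exactly these poles. The set $\Gamma=\partial X\cap C$ consists of at most two unbounded arcs, and Theorem \ref{general} applies.

\emph{Case (5).} Let $R$ be the double. If its genus is at most one, $X$ is a disc or an annulus. Otherwise the hyperelliptic involution is unique, so it commutes with the reflection of $R$ and preserves $\partial X$. Let $x\colon R\to\mathbb P^1$ be the quotient map. If the involution exchanges the two halves of $R$, then $x$ is injective on $X$ and we are in case (1). If it preserves them, we may choose $x$ with two simple poles outside $\overline X$. Then $\overline X$ lies in a smooth affine curve $y^2=q(x)$, and Theorem \ref{bordered} applies.

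\emph{Case (6)} is Theorem \ref{bordered} with $M=\overline X$. \qed

\end{document}
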